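\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\EM}{\mathrm{H}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Aff}{\mathsf{Aff}}
\newcommand{\Spi}{\mathsf{S}_\pi}
\newcommand{\PrK}{\mathrm{Pr}_{\K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vect}{\mathrm{Vec}}
\newcommand{\svect}{\mathrm{sVec}}
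\newcommand{\rep}{\mathrm{Rep}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Cau}{Cau}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Eq}{Eq}

\begin{document}

\title{The exact range of Tannaka-Krein duality for finite $n$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\G$ be a finite $n$-group and $\omega \colon n\rep(\G) \to n\vect$ the forgetful functor. Huang and Zhang proved that $\Aut^\otimes(\omega) \simeq \G$ for $n=2$. We show that, for arbitrary $n$, this holds if and only if $\pi_3(\G)$ and $\pi_4(\G)$ have odd order, $\pi_5(\G)$ has order prime to $6$, and $\pi_i(\G)=0$ for $i \geq 6$. We also find the exact range for the target $n\svect$, which includes all finite 4-groups, and the exact range when any symmetric fusion target is allowed. In every dimension, the symmetric monoidal $n$-category $n\rep(\G)$ still determines $\G$.
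\end{abstract}

\tableofcontents

\section{Introduction}

A finite group $G$ is the group of symmetric monoidal automorphisms of the forgetful functor $\rep(G) \to \vect$. Huang and Zhang \cite[Theorem 4.1]{HZ23} proved the same statement for a finite 2-group $\G$ and the functor $2\rep(\G) \to 2\vect$. In this paper we determine how far their theorem extends.

A \emph{finite $n$-group} $\G$ is the loop group of a pointed connected $n$-type $\B\G$ with finite homotopy groups. As in \cite{HZ23}, we write $\pi_i(\G)$ for $\pi_i(\B\G)$. Its representations are taken in the $n$-category $n\vect$ of Gaiotto and Johnson-Freyd \cite{GJF19}. They form a symmetric fusion $n$-category $n\rep(\G) = \Fun(\B\G,n\vect)$ \cite{KZ24}. For a symmetric fusion $n$-category $R$, let $\omega_R \colon n\rep(\G) \to R$ be the forgetful functor followed by the unit $n\vect \to R$. There is a canonical homomorphism $\Phi_R \colon \G \to \Aut^\otimes(\omega_R)$. Our main result, Theorem \ref{thm:main}, says the following for every $n \geq 1$.
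\begin{itemize}
\item For $R = n\vect$, the map $\Phi_R$ is an equivalence if and only if $|\pi_3(\G)|$ and $|\pi_4(\G)|$ are odd, $|\pi_5(\G)|$ is prime to $6$, and $\pi_i(\G)=0$ for $i \geq 6$.
\item For $R = n\svect$, it is an equivalence if and only if $|\pi_5(\G)|$ is prime to $6$ and $\pi_i(\G)=0$ for $i \geq 6$.
\item It is an equivalence for some $R$ if and only if $|\pi_5(\G)|$ is odd and $\pi_i(\G)=0$ for $i \geq 6$.
\end{itemize}
The case $n=2$ of the first statement is the theorem of Huang and Zhang. The first failure, for 3-groups, comes from the odd line in $\svect$. The failures that no fusion target can repair come from the Witt group of braided fusion categories.

The proof starts from a formula valid for all $\G$:
\[
\Aut^\otimes(\omega_{n\vect}) \simeq \Map(\Pi,\G).
\]
Here $\Pi$ is a simply connected profinite space that does not depend on $n$ or $\G$. We find its first nonzero mod $p$ cohomology group for every prime $p$; we do not determine its whole homotopy type. To treat other targets, we prove that symmetric fusion $n$-categories correspond to local systems of connected $\pi$-finite $n$-types on $\Pi$, with $n\rep(\G)$ corresponding to the constant system $\B\G$ (Theorem \ref{thm:classification}). In particular, $n\rep(\G)$ determines $\G$ for all $n$. For $n=2$ this gives the classification by super 2-groups anticipated in the introduction of \cite{HZ23}. It also produces a symmetric fusion 2-category that has a fiber functor to $2\vect$ but is not of the form $2\rep(\G)$.

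Several of the ideas used here are due to others. The space $\Pi$ plays the role of the classifying space of the higher Galois group of Johnson-Freyd and Reutter. They have announced a Galois theory and a Kummer theory for $n\vect$, together with computations of the Galois group \cite{JFR}. Proposition \ref{prop:kummer}, Theorem \ref{thm:classification} and Proposition \ref{prop:super} belong to their program. We prove them because we need them, and claim no priority for the statements. A Galois theory for presentable higher categories is developed in \cite{CGT26}; its Galois space has the same 2-truncation $\B^2\Z/2$, but is not known to agree with theirs. Our arguments on modules and Fourier transforms follow \cite{HL13,BCSY24}. The case $n=1$ of the classification is Deligne's theorem \cite{Del02}, in the form given in \cite{HXZ26}. For $n=2$ we use the fiber functors of D\'ecoppet and Yu \cite{DY23}. Non-symmetric reconstruction for fusion 2-categories is due to Green \cite{Gre23}. To our knowledge, the three criteria above are new.

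Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:rep} we study $n\rep(\G)$, construct $\Pi$ and compute its cohomology in low degrees. Section \ref{sec:fusion} classifies symmetric fusion $n$-categories. The main theorem is proved in Section \ref{sec:duality}; its first statement does not depend on Section \ref{sec:fusion}.

\medskip
\noindent\textbf{Notations and Conventions.} The field $\bk$ is algebraically closed of characteristic zero. The papers \cite{JF22,KZ22} are written over $\mathbb C$, but the results we quote use only these two properties. Limits and colimits are taken in $\infty$-categories. A space is \emph{$\pi$-finite} if it is truncated and has finitely many components and finite homotopy groups; such spaces form $\Spi$. For an abelian group $A$, we write $A[m]$ for its $m$-torsion and $\EM A$ for its Eilenberg-MacLane spectrum; if $A$ is finite, $\hat A = \Hom(A,\bk^\times)$. The $j$-fold shift of a spectrum $V$ is $V[j]$, and $[U,V]$ is the group of homotopy classes of maps of spectra.

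\section{Preliminaries} \label{sec:prelim}

\subsection{Karoubi complete $n$-categories}

Let $\K$ be a presentably symmetric monoidal $\infty$-category and $\PrK$ the $\infty$-category of presentable $\K$-modules. An object $m$ of such a module is \emph{atomic} if the $\K$-valued functor $\Hom(m,-)$ commutes with colimits and with the action of $\K$. A small $\K$-enriched category is \emph{Cauchy complete} if it has all absolute colimits. We use the following standard facts.
\begin{enumerate}[(K1)]
\item Cauchy complete $\K$-enriched categories form a presentably symmetric monoidal $\infty$-category $\Cau(\K)$, whose limits are those of enriched categories. The presheaf functor $P \colon \Cau(\K) \to \PrK$ is symmetric monoidal and preserves colimits. It identifies $\Cau(\K)$ with the subcategory of modules generated by atomic objects and functors preserving atomic objects. In particular, $P$ is conservative. See \cite{Hei24,Ram24,RZ25}.
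\item In $\PrK$, limits indexed by a space agree with colimits, and commute with colimits and tensor products. See \cite[Section 4.3]{HL13}.
\end{enumerate}

Let $\K_0$ be the ordinary category of all $\bk$-vector spaces and put $\K_{n+1} = \Cau(\K_n)$. Higher Karoubi completion is the completion under absolute colimits \cite{GJF19}, so the objects of $\K_n$ are the additive Karoubi complete linear $n$-categories of \cite{GJF19,JF22,KZ22}. The mapping spaces of $\K_n$ are $n$-truncated. Its tensor product is $\boxtimes$, and its unit is $n\vect$, also written $\one$.

An object $A \in \CAlg(\K_n)$ is a symmetric monoidal $n$-category. Its dualizable modules form $\Sigma A \in \CAlg(\K_{n+1})$. They are the atomic objects of $\Mod_A(\K_n)$, so $P(\Sigma A) = \Mod_A(\K_n)$. The functor $\Sigma$ is fully faithful and left adjoint to $\Omega = \End(\one)$ \cite[Section 4.8.5]{Lur17}. We have $n\vect = \Sigma^n\bk$, and we put $n\svect = \Sigma^{n-1}\svect$.

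The invertible objects of $A$ form a connective spectrum $A^\times$, with $\pi_{i+1}(A^\times) = \pi_i((\Omega A)^\times)$ for $i \geq 0$. The left adjoint of $A \mapsto A^\times$ is the group algebra functor $V \mapsto \one[V]$. The underlying object of $\one[V]$ is the colimit of $\one$ over the space underlying $V$.

\subsection{Separable and multi-fusion $n$-categories}

\begin{defn}[\cite{JF22,KZ22}]
An object of $\K_n$ is \emph{separable} if it is dualizable. An algebra $A \in \CAlg(\K_n)$ is a \emph{symmetric multi-fusion $n$-category} if $\Sigma A$ is separable. Equivalently, $A$ is dualizable both in $\K_n$ and as an $A \boxtimes A$-module. It is \emph{fusion} if moreover $\Omega^n A = \bk$.
\end{defn}

We allow the zero algebra as a multi-fusion $n$-category. For $n=1,2$ these are the usual notions \cite{DR18,Dec25}.

\begin{thm} \label{thm:separable}
Let $n \geq 1$.
\begin{enumerate}[(1)]
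\item In a separable $n$-category, the hom categories are separable, and $j$-morphisms have both adjoints for $1 \leq j<n$. Separable 1-categories are finite semisimple \cite{GJF19,KZ22}.
\item If $A$ is a symmetric multi-fusion $n$-category, then $\Sigma A$ is a symmetric multi-fusion $(n+1)$-category \cite[Theorem 3.35]{KZ22}.
\item If $R$ is a symmetric fusion $n$-category, every nonzero 1-morphism $M \to R$ in $\Sigma R$ extends to a condensation \cite[Section II.1]{JF22}.
\end{enumerate}
\end{thm}

We need only one property of condensations. A condensate of $M$ is an absolute colimit of a diagram on the single object $M$ \cite{GJF19}. Hence a natural transformation that is invertible at $M$ is invertible at every condensate of $M$.

Let $W$ be the Witt group of nondegenerate braided fusion categories \cite{DMNO13}.

\begin{thm} \label{thm:picard}
\begin{enumerate}[(1)]
\item The group $\pi_0(n\vect^\times)$ is trivial for $n=1,2,3$ and is $W$ for $n=4$.
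\item The group $W$ has no odd torsion. The group $W[2]$ is infinite, and $W/pW$ is infinite for every prime $p$.
\end{enumerate}
\end{thm}

For $n \leq 3$, part (1) says that the Picard and Brauer groups of $\bk$ vanish and that a fusion category with trivial center is trivial. For $n=4$ see \cite{JF22,KZ22}, and also \cite[Theorem 4.2]{BJSS21} and \cite[Remark 2.2]{KWZ25}. For part (2), the torsion subgroup of $W$ is 2-primary and the quotient is free of infinite rank \cite{DMNO13,DNO13}. Moreover, $W$ contains the Witt group of metric groups, which is an infinite direct sum of nontrivial finite 2-groups \cite{DMNO13}.

\begin{thm}[\cite{DY23}] \label{thm:DY}
Every symmetric fusion 2-category has a linear symmetric monoidal functor to $2\svect$.
\end{thm}

\subsection{Profinite spaces and local systems}

A \emph{profinite space} is a pro-object $T = \lim T_\alpha$ of $\Spi$. Equivalently, it is a functor $\Map(T,-)$ from $\Spi$ to spaces that preserves finite limits. We refer to \cite[Appendix E]{Lur18} for points, homotopy groups and the Whitehead theorem. For a finite abelian group $A$, put $H^j(T;A) = \pi_0\Map(T,\B^jA)$. If $T$ is simply connected, the $T_\alpha$ can be chosen simply connected. The Hurewicz theorem and the Serre spectral sequence then hold by passage to filtered colimits.

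A \emph{local system} on $T$ is an object of $\Loc(T) = \operatorname{colim}_\alpha \Fun(T_\alpha,\Spi)$. It has a profinite total space over $T$, with $\pi$-finite fibers. A map from a local system to the constant system $X$ is the same as a map from its total space to $X$.

Let $\X$ be an $\infty$-topos, and write $X_\X$ for the constant sheaf on a space $X$. The \emph{profinite shape} of $\X$ is the functor $X \mapsto \Map(\ast,X_\X)$ on $\Spi$. An object of $\X$ is \emph{lisse} if it becomes constant and $\pi$-finite on each member of some finite cover of the final object.

\begin{thm}[{\cite[Proposition 10.1]{BH21}, \cite[Sections A.8.3 and E.2]{Lur18}}] \label{thm:monodromy}
If $T$ is the profinite shape of $\X$, then $\Loc(T)$ is equivalent to the full subcategory of lisse objects, compatibly with constant objects. This subcategory is closed under finite limits, finite coproducts and realizations of groupoid objects.
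\end{thm}

The closure properties hold because $\Loc(T)$ is a filtered colimit of bounded $\infty$-pretopoi and $\Loc(T) \to \X$ is a morphism of $\infty$-pretopoi.

\section{$n$-groups and $n$-representations} \label{sec:rep}

\subsection{The $n$-category of $n$-representations}

For a space $X$ and an object $C$, write $C^X$ for the limit of the constant diagram. Thus $n\rep(\G) = n\vect^{\B\G}$. We denote path spaces in $X$ by $X(x,y)$.

\begin{lem} \label{lem:limits}
Let $X$ be $\pi$-finite. Then $\lim_X \colon \K_n^X \to \K_n$ commutes with colimits and with the action of $\K_n$. For $n \geq 1$, the functor $P$ on $\K_n$ preserves limits indexed by $X$.
\end{lem}

\begin{proof}
For $n=0$ the limit is a finite product of spaces of invariants of finite groups, and the claim follows from Maschke's theorem.

Suppose the claim holds for $\K = \K_{n-1}$ and all $\pi$-finite spaces. Given $C \colon X \to \K_n$, put $\M_x = P(C_x)$ and let $\M = \lim_X \M_x$ in $\PrK$. The projection $x^* \colon \M \to \M_x$ has a left adjoint $x_!$ and a right adjoint $x_*$. They are computed by colimits and limits over path spaces of $X$, which are $\pi$-finite.

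Limits, colimits and the action of $\K$ are computed pointwise on presheaves. By induction, $x_*$ therefore commutes with colimits and with the action, so $x^*$ preserves atomic objects. Conversely, if every $x^*m$ is atomic, then $m$ is atomic, by induction and the formula $\Hom(m,m') = \lim_X \Hom(x^*m,x^*m')$. The functors $x_!$ preserve atomic objects and the $x^*$ are jointly conservative, so $\M$ is generated by atomic objects. By (K1), $\M$ is also the limit in the subcategory $\K_n$. In other words, $P(\lim_X C) \simeq \M$.

Now $P$ is conservative and preserves colimits, tensor products and limits indexed by $X$. So the first claim follows from (K2).
\end{proof}

In particular, $\one^X \boxtimes C \simeq C^X$ for all $C \in \K_n$. Hence $\one[X] = \operatorname{colim}_X\one$ is dualizable with dual $\one^X$, and
\begin{equation} \label{eq:kunneth}
\one^X \boxtimes \one^Y \simeq \one^{X \times Y}, \qquad X,Y \in \Spi.
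\end{equation}

\begin{lem} \label{lem:affine}
Let $X$ be $\pi$-finite and $n$-truncated. Then $\lim_X$ induces a symmetric monoidal equivalence $\K_n^X \simeq \Mod_{\one^X}(\K_n)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:limits} and the Barr-Beck theorem \cite[Section 4.8.5]{Lur17}, it suffices to show that $\lim_X$ is conservative. This is clear for $n=0$.

Let $n \geq 1$, and keep the notation of the previous proof. If $Y$ is $\pi$-finite and $(n-1)$-truncated, induction gives, naturally in $\mathsf N \in \PrK$,
\[
\Mod_{\one^Y}(\mathsf N) \simeq \Mod_{\one^Y}(\K) \otimes_\K \mathsf N \simeq \K^Y \otimes_\K \mathsf N \simeq \mathsf N^Y.
\]
Fix $x \in X$ and let $a \in \CAlg(\K^X)$ be the algebra $y \mapsto \one^{X(x,y)}$. The category $\M = P(\lim_X C)$ is a $\K^X$-module, and
\[
\Mod_a(\M) \simeq \lim_{y \in X} \Mod_{a(y)}(\M_y) \simeq \lim_{y \in X} \M_y^{X(x,y)} \simeq \M_x.
\]
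The last equivalence holds because the space of paths starting at $x$ is contractible. All three are natural in $C$. So a map of diagrams that is an equivalence on limits is an equivalence at every $x$.
\end{proof}

\begin{prop} \label{prop:pullback}
Let $X,Y,Z$ be $\pi$-finite and $n$-truncated.
\begin{enumerate}[(1)]
\item There is a natural equivalence $\Sigma(n\vect^X) \simeq (n+1)\vect^X$. The algebra $n\vect^X$ is multi-fusion, and $\Omega^n(n\vect^X) = \bk^{\pi_0X}$.
\item For maps $Y \to X \leftarrow Z$, the canonical map $\one^Y \boxtimes_{\one^X} \one^Z \to \one^{Y \times_X Z}$ in $\CAlg(\K_n)$ is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
(1) After applying $P$, the equivalence is that of Lemma \ref{lem:affine}. We have seen that $(n+1)\vect^X$ is dualizable. The last formula holds because $\Omega$ preserves limits.

(2) Under Lemma \ref{lem:affine}, the algebra $\one^Y$ corresponds to $x \mapsto \one^{Y_x}$, where $Y_x$ is the fiber. The claim is then \eqref{eq:kunneth} for $Y_x$ and $Z_x$.
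\end{proof}

Part (1) is also proved in \cite[Theorem 5.8]{KZ24}.

\subsection{The Galois space}

Let $\Aff$ be the opposite of the union of the $\infty$-categories $\CAlg(\K_n)$ along the embeddings $\Sigma$. Write $\Spec A$ for the object defined by $A$; thus $\Spec A = \Spec\Sigma A$. Fiber products in $\Aff$ are relative tensor products, and the final object is $\ast = \Spec\bk$. By Proposition \ref{prop:pullback},
\[
\Spi \to \Aff, \qquad X \mapsto \underline X := \Spec(n\vect^X) \quad (n \gg 0)
\]
is a well-defined functor that preserves finite limits. This justifies the following definition.

\begin{defn}
The \emph{Galois space} of a symmetric fusion $n$-category $R$ is the profinite space $\Pi_R$ given by
\[
\Map(\Pi_R,X) = \Map_\Aff(\Spec R,\underline X), \qquad X \in \Spi.
\]
It is unchanged when $R$ is replaced by $\Sigma R$. We put $\Pi = \Pi_\vect$.
\end{defn}

For a finite $n$-group $\G$, let $\Aut^\otimes(\omega_R)$ be the loop group at $\omega_R$ of the space of maps $n\rep(\G) \to R$ in $\CAlg(\K_n)$. Evaluation at points of $\B\G$ defines a map from $\B\G$ to this space, and $\Phi_R$ is obtained from it by taking loops.

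\begin{prop} \label{prop:aut}
The space $\Pi_R$ is connected, and $\Pi$ is simply connected. For every finite $n$-group $\G$ there is an equivalence of groups $\Aut^\otimes(\omega_R) \simeq \Map(\Pi_R,\G)$, under which $\Phi_R$ is the inclusion of the constant maps.
\end{prop}

\begin{proof}
For a finite set $I$, the space $\Map(\Pi_R,I)$ is the set of algebra maps $\bk^I \to \Omega^nR = \bk$, which is $I$. For a finite group $G$, the space $\Map(\Pi,\B G)$ is the groupoid of fiber functors $\rep(G) \to \vect$. This is $\B G$ because $\bk$ is algebraically closed \cite{DM82}. The first two claims follow.

Since $\B\G$ is $n$-truncated, the space of maps $n\rep(\G) \to R$ is $\Map(\Pi_R,\B\G)$. Evaluation at $x$ is induced by $x \colon \ast \to \B\G$, so it corresponds to the constant map at $x$. Now take loops.
\end{proof}

\subsection{Fourier transform and cohomology}

\begin{prop} \label{prop:kummer}
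For a finite abelian group $A$, there is an equivalence $n\vect[\hat A] \simeq n\vect^{\B^nA}$ in $\CAlg(\K_n)$. Hence there is a bijection $H^n(\Pi;A) \cong [\EM\hat A,n\vect^\times]$.
\end{prop}

\begin{proof}
The top homotopy group of $n\vect^\times$ is $\bk^\times$, in degree $n$. So evaluation of characters gives a map of spectra
\[
\EM\hat A \otimes \EM A[n] \to \EM\bk^\times[n] \to n\vect^\times.
\]
It induces algebra maps $u \colon \one[\hat A] \to \one^{\B^nA}$ and $v \colon \one[\B^nA] \to \one^{\hat A}$. Their underlying morphisms come from the same pairing $\one[\hat A] \boxtimes \one[\B^nA] \to \one$ of dualizable objects, so they are dual to each other.

Both $\one[\B^nA]$ and $\Sigma^n\bk[A]$ corepresent the functor $R \mapsto \Hom(A,(\Omega^nR)^\times)$, so they are equivalent. Also $\one^{\hat A} \simeq \Sigma^n(\bk^{\hat A})$ by Proposition \ref{prop:pullback}. Under these identifications, $v$ is $\Sigma^n$ of the Fourier isomorphism $\bk[A] \to \bk^{\hat A}$. Thus $v$ and $u$ are equivalences. The bijection follows from the universal property of $\one[\hat A]$.
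\end{proof}

\begin{prop} \label{prop:cohomology}
Let $A$ be a finite abelian group.
\begin{enumerate}[(1)]
\item $H^1(\Pi;A)=0$, and both $H^2(\Pi;A)$ and $H^3(\Pi;A)$ have order $|A[2]|$.
\item If $|A|$ is odd, then $H^4(\Pi;A)$ has order $|A[3]|$.
\item $H^4(\Pi;\F_2)$ is infinite, and $H^5(\Pi;\F_p)$ is infinite for every prime $p$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $D^j(A) = [\EM\hat A,\EM\bk^\times[j]]$. Since $\bk^\times$ is divisible,
\[
D^j(A) = \Hom\bigl(\pi_j(\EM\Z \otimes \EM\hat A),\bk^\times\bigr) = \Hom\bigl(H_j(\EM\Z;\hat A),\bk^\times\bigr).
\]
The groups $H_j(\EM\Z;\Z)$ are $\Z,0,\Z/2,0,\Z/6$ for $j=0,\dots,4$ \cite{EM54}, and they are finite for all $j>0$. By universal coefficients, every $D^j(A)$ is finite, and
\[
D^1(A)=0, \qquad D^2(A) \cong A[2], \qquad D^3(A) \cong A/2A, \qquad D^4(A) \cong A[6].
\]

Write $V_n = n\vect^\times$. By Theorem \ref{thm:picard}(1), $V_n = \EM\bk^\times[n]$ for $n \leq 3$. Together with Proposition \ref{prop:kummer}, this gives (1).

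For $n=4$ there is a fiber sequence $\EM\bk^\times[4] \to V_4 \to \EM W$. Since $[\EM\hat A,\EM W[-1]]=0$, we get an exact sequence
\[
0 \to D^4(A) \to [\EM\hat A,V_4] \to \Hom(\hat A,W) \to D^5(A) \to [\EM\hat A,V_4[1]] \to \Ext(\hat A,W) \to D^6(A).
\]
We apply Theorem \ref{thm:picard}(2). If $|A|$ is odd, then $\Hom(\hat A,W)=0$, which gives (2). If $A=\F_2$, then $\Hom(\hat A,W) = W[2]$ is infinite, so $[\EM\hat A,V_4]$ is infinite.

Finally, let $A=\F_p$. Then $\Ext(\hat A,W) \cong W/pW$ is infinite, so $[\EM\hat A,V_4[1]]$ is infinite. There is a fiber sequence $V_4[1] \to V_5 \to \EM\pi_0(V_5)$, and $[\EM\hat A,\EM\pi_0(V_5)[-1]]=0$. So this infinite group embeds in $[\EM\hat A,V_5]$.
\end{proof}

\begin{expl}
Let $\G$ be the 3-group with $\B\G = \B^3\Z/2$. Then $3\rep(\G) \simeq 3\vect[\Z/2]$, and the group of components of $\Aut^\otimes(\omega_{3\vect})$ is $[\EM\Z/2,\EM\bk^\times[2]] = \Z/2$. This group classifies Picard groupoids with homotopy groups $\Z/2$ and $\bk^\times$. Its nonzero element is the groupoid of super lines, and it does not come from $\G$.
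\end{expl}

\section{Symmetric fusion $n$-categories} \label{sec:fusion}

In this section we relate $\Pi_R$ to $\Pi$. Let $\E \subset \Aff$ be the full subcategory of spectra of symmetric multi-fusion $n$-categories, for all $n$. It is essentially small, because the dualizable objects of each $\K_n$ form an essentially small category.

\subsection{Descent and growth}

\begin{lem} \label{lem:dualizable}
A module over a symmetric multi-fusion $n$-category $R$ is dualizable if and only if its underlying object is separable. The subcategory $\E$ is closed under finite limits.
\end{lem}

\begin{proof}
Dualizable modules are the atomic ones. The two implications therefore follow from
\[
\Hom_R(M,-) \simeq \Hom_{R \boxtimes R}(R,\Hom(M,-)), \qquad \Hom(M,-) \simeq \Hom_R(M,\Hom(R,-)).
\]
Let $A \leftarrow R \to B$ be maps of symmetric multi-fusion $n$-categories. By Theorem \ref{thm:separable}(2), the first claim applies to $\Sigma R$. So $\Sigma A$ and $\Sigma B$ are dualizable over $\Sigma R$. The same holds for $\Sigma A \boxtimes_{\Sigma R} \Sigma B \simeq \Sigma(A \boxtimes_R B)$, which is therefore separable.
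\end{proof}

By Lemma \ref{lem:affine} for finite sets, finite products of algebras give finite coproducts in $\E$, and these are disjoint and stable under base change. Let $T = \Spec A$, where $A$ is a symmetric multi-fusion $n$-category and $n \geq 1$. By Theorem \ref{thm:separable}(1), $\Omega^nA = \bk^I$ for a finite set $I$, which we denote by $\pi_0T$. The map $\one^I = \Sigma^n\Omega^nA \to A$ decomposes $T$ as a coproduct, indexed by $I$, of spectra of fusion $n$-categories. We call them the \emph{components} of $T$. We call $T$ \emph{connected} if it has exactly one component.

\begin{lem} \label{lem:descent}
Let $R \to A$ be a map of symmetric multi-fusion $n$-categories, with $n \geq 1$, $R$ fusion and $A \neq 0$. Then $A \boxtimes_R -$ is conservative on $\Mod_R(\K_n)$, and $R$ is the limit of the cosimplicial algebra $A^{\boxtimes_R(\bullet+1)}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:dualizable}, $A$ is an object of $\Sigma R$. The unit $R \to A$ is nonzero, so its right adjoint is nonzero. By Theorem \ref{thm:separable}(3), $R$ is a condensate of $A$. For a map $g$ of $R$-modules, the transformation $- \boxtimes_R g$ is therefore invertible at $R$ if it is invertible at $A$. This proves conservativity.

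The functor $A \boxtimes_R -$ preserves limits, since $A$ is dualizable. It turns $R \to A^{\boxtimes_R(\bullet+1)}$ into a split augmented cosimplicial object. The second claim follows.
\end{proof}

In particular:
\begin{equation} \label{eq:nonempty}
\text{if $U \to T \leftarrow V$ in $\E$, with $T$ connected and $U,V \neq \emptyset$, then $U \times_T V \neq \emptyset$.}
\end{equation}

\begin{lem} \label{lem:growth}
Let $Y \to T$ be a morphism of $\E$ with $T$ connected, and let $Y^j$ be its $j$-fold fiber product over $T$. There is a constant $c$ such that $|\pi_0(Y^j)| \leq c^j$ for all $j \geq 1$.
\end{lem}

\begin{proof}
Represent the morphism by $R \to A$ in $\CAlg(\K_n)$, with $n \geq 1$. For $1 \leq i \leq n+1$, consider the symmetric monoidal $i$-category $R_i = \Omega^{n+1-i}\Sigma R$. Given a 1-morphism $u \colon \one \to M$ of $R_i$, the $(i-1)$-category $\Hom(\one,M)$ is pointed by $u$. Taking endomorphisms of the base point $i-1$ times gives a vector space $L(u)$.

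If $i \geq 2$, then $u$ has a right adjoint $u^R$, by Theorem \ref{thm:separable}(1). The unit of the adjunction is a 1-morphism $u' \colon \one \to u^Ru$ of $R_{i-1}$. The equivalence $\End(u) \simeq \Hom(\one,u^Ru)$ takes the identity to $u'$, so $L(u) \cong L(u')$. A tensor product of adjunctions is an adjunction, so $(u^{\otimes j})' \simeq (u')^{\otimes j}$.

Start with the unit $u \colon R \to A$ in $R_{n+1}$ and repeat this construction $n$ times. We obtain an object $b \in R_1$, independent of $j$, such that
\[
\bk^{\pi_0(Y^j)} = \Omega^n(A^{\boxtimes_R j}) = L(u^{\otimes j}) \cong \Hom_{R_1}(\one,b^{\otimes j}).
\]
The category $R_1$ is finite semisimple with simple unit. Take $c$ to be the largest length of $b \otimes s$ for $s$ simple.
\end{proof}

\subsection{Classification by local systems}

Call a finite family $\{U_i \to T\}$ in $\E$ a \emph{cover} if it is jointly surjective on $\pi_0$. By \eqref{eq:nonempty}, covers are stable under base change, so they define a Grothendieck topology. Let $\X$ be its $\infty$-topos of sheaves. Representable presheaves take finite coproducts to products. They satisfy descent by Lemma \ref{lem:descent}, applied to each component of the base with $n$ large enough. So they are sheaves, and we regard $\E$ as a full subcategory of $\X$. The inclusion preserves finite limits and finite coproducts.

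\begin{lem} \label{lem:constant}
For $X \in \Spi$, the natural map $X_\X \to \underline X$ is an equivalence. Hence the profinite shape of $\X$ is $\Pi$.
\end{lem}

\begin{proof}
Both sides preserve finite limits and finite coproducts in $X$, so the claim holds for finite sets. Let $X$ be $m$-truncated with $m \geq 1$, and choose a finite set $J \to X$ meeting every component. Both $J_\X \to X_\X$ and $\underline J \to \underline X$ are effective epimorphisms, the latter because $\pi_0\underline X = \pi_0X$. The terms of the \v Cech nerve of $J \to X$ are $(m-1)$-truncated. By induction the two \v Cech nerves in $\X$ agree, and so do their realizations.
\end{proof}

\begin{prop} \label{prop:lisse}
Every morphism $f \colon Y \to T$ of $\E$ is a lisse object of $\X_{/T}$.
\end{prop}

\begin{proof}
If $A \in \CAlg(\K_n)$, then $\Spec A$ is an $n$-truncated object of $\Aff$, since $\Map(\Sigma^jA,B) \simeq \Map(A,\Omega^jB)$. So $f$ is $m$-truncated for some $m \geq -1$, and we use induction on $m$. We may assume that $T$ is connected and $Y \neq \emptyset$. If $m=-1$, then $f$ is both a monomorphism and a cover, so it is an equivalence.

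Let $m \geq 0$. For a connected object $U \in \E_{/T}$, call a map $U \to Y$ over $T$ a \emph{$U$-point}. For two $U$-points put $\Eq(y,y') = U \times_{Y \times_T Y} Y$, and write $y \sim y'$ if this object is nonempty. By \eqref{eq:nonempty}, this is an equivalence relation, and it is both preserved and reflected by restriction along maps $U' \to U$ of connected objects. Thus a $j$-tuple of $U$-points defines a partition of $\{1,\dots,j\}$ that depends only on the component of $Y^j$ containing the tuple.

Suppose that some connected $U$ has $r$ pairwise inequivalent points. Then every partition into at most $r$ blocks occurs, so $|\pi_0(Y^j)| \geq r^{j-r}$ for all $j \geq r$. Lemma \ref{lem:growth} gives $r \leq c$. We can therefore choose $U$ and pairwise inequivalent $U$-points $y_1,\dots,y_r$ with $r$ as large as possible.

These points define sections $U \to Y \times_T U$, and we claim that the sections form a cover. Let $V$ be a component of $Y \times_T U$. By maximality, the projection $V \to Y$ is equivalent to some $y_a|_V$. This says that the section $y_a$ meets $V$, which proves the claim.

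So $Y \times_T U$ is the realization in $\X_{/U}$ of the \v Cech nerve of this cover. Each term of the nerve is a finite coproduct of finite products over $U$ of the objects $\Eq(y_a,y_b)$. These objects are $(m-1)$-truncated over $U$, hence lisse by induction. By Theorem \ref{thm:monodromy}, $Y \times_T U$ is lisse over $U$. Since $U \to T$ is a cover, $Y$ is lisse over $T$.
\end{proof}

\begin{thm} \label{thm:classification}
The $\infty$-category of symmetric multi-fusion $n$-categories is anti-equivalent to that of local systems of $\pi$-finite $n$-types on $\Pi$. Under this anti-equivalence:
\begin{enumerate}[(1)]
\item $n\rep(\G)$ corresponds to the constant system $\B\G$;
\item $R$ is fusion if and only if its local system has connected fiber, and then the total space is $\Pi_R$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:monodromy} and Lemma \ref{lem:constant}, the lisse objects of $\X$ form $\Loc(\Pi)$. Every object of $\E$ is lisse by Proposition \ref{prop:lisse}. Conversely, a local system with fiber $F$ is pulled back from the universal fibration $E \to Z = \B\Aut(F)$ along a map $\Pi \to Z$. The corresponding sheaf is $\underline E \times_{\underline Z} \ast$, which lies in $\E$ by Lemma \ref{lem:dualizable}. Hence $\E \simeq \Loc(\Pi)$.

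The spectrum of a symmetric multi-fusion $n$-category is $n$-truncated, so the fiber of its local system is $n$-truncated. Conversely, suppose that $F$ is $n$-truncated. Then $E$ and $Z$ are $(n+1)$-truncated, so the local system is represented by the multi-fusion algebra $B = \one^E \boxtimes_{\one^Z} \one$ in $\K_{n+1}$. By Lemma \ref{lem:limits},
\[
P(B) \simeq \K_n^E \otimes_{\K_n^Z} \K_n.
\]
Lemma \ref{lem:affine}, applied to the fibers $E_z$, gives $\K_n^E \simeq \Mod_a(\K_n^Z)$, where $a(z) = \one^{E_z}$. So $P(B) \simeq \Mod_A(\K_n)$, where $A$ is the image of $a$ in $\CAlg(\K_n)$. Thus $B \simeq \Sigma A$. Since $B$ is separable, $A$ is a symmetric multi-fusion $n$-category.

Part (1) is Lemma \ref{lem:constant}. Since $\Pi$ is simply connected, a local system is a connected object exactly when its fiber is connected. Maps from $\Spec R$ to $\underline X$ are maps from the total space to $X$, so the total space is $\Pi_R$. This proves (2).
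\end{proof}

\begin{cor}
Let $\G$ and $\mathcal H$ be finite $n$-groups. If $n\rep(\G) \simeq n\rep(\mathcal H)$ as linear symmetric monoidal $n$-categories, then $\G \simeq \mathcal H$.
\end{cor}

\begin{proof}
The two local systems are equivalent, so their fibers $\B\G$ and $\B\mathcal H$ are equivalent.
\end{proof}

\subsection{Super vector spaces and symmetric fusion 2-categories}

\begin{prop} \label{prop:super}
The 3-truncation of $\Pi$ is $\B^2\Z/2$, and $\Pi_\svect$ is the fiber of $\Pi \to \B^2\Z/2$. In particular, $\Pi_\svect$ is 3-connected.
\end{prop}

\begin{proof}
By the Hurewicz theorem and Proposition \ref{prop:cohomology}(1), there are exactly $|A[2]|$ continuous homomorphisms $\pi_2\Pi \to A$ for every finite abelian group $A$. So $\pi_2\Pi = \Z/2$.

There is an equivalence of $\svect$-algebras $\svect \boxtimes \svect \simeq \svect \boxtimes \rep(\Z/2)$, under which the product of the two odd lines becomes the sign representation. So the local system of $\svect$ has fiber $\B\Z/2$. It is classified by a map $\Pi \to \B\Aut(\B\Z/2) = \B^2\Z/2$, and its total space is the fiber of this map. The map is not null, because $\svect \not\simeq \rep(\Z/2)$. Hence it is an isomorphism on $\pi_2$.

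It remains to show that $\pi_3\Pi=0$. Let $\Pi \to Z$ be a map to a simply connected $\pi$-finite 3-type. The pullback of the path fibration has connected 2-truncated fiber, so it corresponds to a symmetric fusion 2-category. By Theorem \ref{thm:DY}, it receives a map from the local system of $\svect$. Thus $\Pi_\svect \to \Pi \to Z$ is null. The 3-truncation of $\Pi$ is a cofiltered limit of such spaces $Z$, so $\pi_3\Pi_\svect \to \pi_3\Pi$ is zero. By the long exact sequence, this map is also an isomorphism.
\end{proof}

Local systems of 2-types depend only on the 3-truncation of the base. So we obtain the following classification.

\begin{cor}
Symmetric fusion 2-categories are anti-equivalent to finite super 2-groups, that is, to connected $\pi$-finite 2-types with an action of $\B\Z/2$. The 2-category $2\rep(\G)$ corresponds to $\B\G$ with the trivial action.
\end{cor}

\begin{expl}
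Let $E$ be the homotopy quotient of $\B^2(\Z/2 \oplus \Z/2)$ by the involution that exchanges the summands. Addition gives a map $E \to \B^2\Z/2$, whose fiber $F$ is a connected 2-type with $\pi_1F = \pi_2F = \Z/2$. This fibration defines a symmetric fusion 2-category $R$. The inclusion of the first summand gives a section, so there is a symmetric monoidal functor $R \to 2\vect$.

The fibration is not constant, since $\pi_1$ acts nontrivially on $\pi_2E$ but trivially on $\pi_2(F \times \B^2\Z/2)$. Hence $R$ is not equivalent, as a symmetric fusion 2-category, to $2\rep(\G)$ for any finite 2-group $\G$.
\end{expl}

\section{Tannaka-Krein duality for finite $n$-groups} \label{sec:duality}

\begin{thm} \label{thm:main}
Let $n \geq 1$ and let $\G$ be a finite $n$-group. For a symmetric fusion $n$-category $R$, consider the canonical homomorphism $\Phi_R \colon \G \to \Aut^\otimes(\omega_R)$.
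\begin{enumerate}[(1)]
\item $\Phi_{n\vect}$ is an equivalence if and only if $|\pi_3(\G)|$ and $|\pi_4(\G)|$ are odd, $|\pi_5(\G)|$ is prime to $6$, and $\pi_i(\G)=0$ for $i \geq 6$.
\item $\Phi_{n\svect}$ is an equivalence if and only if $|\pi_5(\G)|$ is prime to $6$ and $\pi_i(\G)=0$ for $i \geq 6$.
\item $\Phi_R$ is an equivalence for some $R$ if and only if $|\pi_5(\G)|$ is odd and $\pi_i(\G)=0$ for $i \geq 6$. For each $n$, a single $R$ works for all such $\G$.
\end{enumerate}
Moreover, if $\Phi_R$ is not an equivalence, then there is no equivalence $\Aut^\otimes(\omega_R) \simeq \G$ at all.
\end{thm}

For a prime $p$, let $d_p(R)$ be the least $d>0$ with $H^d(\Pi_R;\F_p) \neq 0$, or $\infty$ if there is none. The proof has four steps.

\medskip
\noindent\textbf{Step 1}: Express the duality in terms of the numbers $d_p(R)$.

\begin{lem} \label{lem:criterion}
The map $\Phi_R$ is an equivalence if and only if $p \nmid |\pi_i(\G)|$ for every prime $p$ and every $i>d_p(R)$.
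\end{lem}

\begin{proof}
Call a $\pi$-finite space $Y$ \emph{null} if $Y \to \Map(\Pi_R,Y)$ is an equivalence. Null spaces are closed under finite limits and retracts. Given $Y \to Z$ with $Z$ null, the space $Y$ is null if and only if all the fibers are null. Finite sets are null because $\Pi_R$ is connected.

By Proposition \ref{prop:aut}, $\Phi_R$ is an equivalence if and only if the loop space of $\B\G$ is null. Equivalently, its identity component is null. This component is a simple $\pi$-finite space, so it is the product of its $p$-localizations $Y_p$. For $m \geq 1$, the group $\pi_mY_p$ is the $p$-part of $\pi_{m+1}(\G)$. Put $d=d_p(R)$. We must show that $Y_p$ is null if and only if it is $(d-1)$-truncated.

Let $A$ be a finite abelian $p$-group. Induction on $|A|$ shows that $H^j(\Pi_R;A)=0$ for $0<j<d$. Since $\pi_i\Map(\Pi_R,\B^mA) = H^{m-i}(\Pi_R;A)$, the space $\B^mA$ is null for $m<d$. By induction on the Postnikov tower, every connected $(d-1)$-truncated $\pi$-finite space whose homotopy groups are abelian $p$-groups is null. This proves one implication.

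Conversely, suppose that $Y_p$ is null and that its top nonzero homotopy group $A$ lies in degree $m \geq d$. The base component $Y$ of its $(m-d)$-fold loop space is null. So is $\tau_{\leq d-1}Y$, by the previous paragraph. Hence the fiber $\B^dA$ of $Y \to \tau_{\leq d-1}Y$ is null, and $H^d(\Pi_R;A)=0$. Choose an embedding $\F_p \subset A$. The reduced cohomology of $\Pi_R$ with coefficients in $A/\F_p$ vanishes in degree $d-1$. So the nonzero group $H^d(\Pi_R;\F_p)$ embeds in $H^d(\Pi_R;A)$, a contradiction.
\end{proof}

Evaluation at a point of $\Pi_R$ is a retraction of $\Phi_R$, so $\Phi_R$ is injective on homotopy groups. If $\Aut^\otimes(\omega_R)$ is abstractly equivalent to $\G$, these are injections between finite groups of equal order. This proves the last sentence of the theorem.

\medskip
\noindent\textbf{Step 2}: Treat the target $n\vect$.
\smallskip

Proposition \ref{prop:cohomology} gives
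\[
d_2(\vect)=2, \qquad d_3(\vect)=4, \qquad d_p(\vect)=5 \quad (p \geq 5).
\]
Part (1) now follows from Lemma \ref{lem:criterion}.

\medskip
\noindent\textbf{Step 3}: Show that every $R$ has $d_2(R) \leq 4$, and $d_p(R) \leq 5$ for all $p$.
\smallskip

By Theorem \ref{thm:classification}, there is a fibration $\Pi_R \to \Pi$ with connected $\pi$-finite fiber $F$. Its Serre spectral sequence has
\[
E_2^{a,b} = H^a(\Pi;\F_p) \otimes H^b(F;\F_p),
\]
and each $H^b(F;\F_p)$ is finite. Let $e$ be the least degree in which $H^e(\Pi;\F_p)$ is infinite. By Proposition \ref{prop:cohomology}, $e=4$ for $p=2$ and $e=5$ for odd $p$. The terms $E_2^{a,b}$ with $a<e$ are finite. So $E_\infty^{e,0}$ is the quotient of an infinite group by a finite subgroup. It embeds in $H^e(\Pi_R;\F_p)$, whence $d_p(R) \leq e$. By Lemma \ref{lem:criterion}, the condition in part (3) is necessary.

\medskip
\noindent\textbf{Step 4}: Treat the target $n\svect$ and construct an optimal target.
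\smallskip

By Proposition \ref{prop:super}, $\Pi_\svect$ is 3-connected, so $d_2(\svect)=4$ by Step 3. The fiber of $\Pi_\svect \to \Pi$ is $\B\Z/2$, so the two spaces have the same cohomology with coefficients of odd order. Hence $d_3(\svect)=4$ and $d_p(\svect)=5$ for $p \geq 5$. Lemma \ref{lem:criterion} gives part (2).

For $n \leq 2$, part (3) holds with $R = n\vect$. For $n \geq 3$, let $x$ generate $H^4(\Pi;\F_3) \cong \F_3$. Since $H^3(\Pi;\F_3)=0$, there is an exact sequence
\[
0 \to H^4(\Pi;\F_3) \to H^4(\Pi;\Z/9) \to H^4(\Pi;\F_3) \xrightarrow{\ \beta\ } H^5(\Pi;\F_3).
\]
The first two groups have order $3$ by Proposition \ref{prop:cohomology}(2). So the Bockstein $\beta x$ is nonzero.

The truncation map and $x$ define a map $\Pi \to \B^2\Z/2 \times \B^4\Z/3$. Pulling back the path fibration gives a local system with fiber $\B\Z/2 \times \B^3\Z/3$. By Theorem \ref{thm:classification}, it corresponds to a symmetric fusion 3-category $R_0$, and there is a fibration $\Pi_{R_0} \to \Pi_\svect$ with fiber $\B^3\Z/3$.

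For $p \neq 3$ this fiber has no reduced mod $p$ cohomology, so $d_p(R_0) = d_p(\svect)$. For $p=3$, the $E_2$-page of the Serre spectral sequence is spanned in total degrees $1$ to $4$ by three classes: $x$, the fundamental class $\iota$ of the fiber, and $\beta\iota$. Up to sign, $\iota$ transgresses to $x$ and $\beta\iota$ transgresses to $\beta x$. No earlier differential hits $\beta x$, because $E_2^{1,3}=0$. So none of the three classes survives, and $d_3(R_0)=5$ by Step 3.

Thus $d_2(R_0)=4$ and $d_p(R_0)=5$ for all odd $p$. By Lemma \ref{lem:criterion}, the target $R = \Sigma^{n-3}R_0$ works for every $\G$ satisfying the condition in part (3). This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
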